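\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}

\newcommand{\chidp}{\chi_{\mathrm{DP}}}

\title{Correspondence coloring of random graphs by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dvo\v{r}\'ak and Yepremyan that
$O(n/\sqrt{\log n})$ colors a.a.s.\ suffice for correspondence coloring of a
random graph of fixed edge density less than one. The proof rests on a double
count of partial colorings, and the only result it quotes is the Chernoff bound.
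\end{abstract}

\section{Introduction}

Hadwiger conjectured that a graph $G$ can always be colored with $h(G)$ colors,
where $h(G)$ is the order of its largest complete minor. By the degeneracy bound
of Kostochka~\cite{kostochka} and Thomason~\cite{thomason}, greedy coloring
succeeds with $O(h(G)\sqrt{\log h(G)})$ colors. According to recent preprints,
the conjecture itself fails~\cite{oai-counter}, but $O(h(G))$ colors are
enough~\cite{norinsteiner}, even when each vertex has its own list of
colors~\cite{oai-list}.

The linear bound remains open (see~\cite{cly}) for the more general
\emph{correspondence coloring} of Dvo\v{r}\'ak and Postle~\cite{dp}, in which
each edge decides which pairs of colors clash. An \emph{$\ell$-correspondence
assignment} $(L,M)$ for $G$ consists of a finite list $L(v)$ of at least $\ell$
colors for each vertex $v$, and a matching $M_{uv}$ between the \emph{fibers}
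$\{u\}\times L(u)$ and $\{v\}\times L(v)$ for each edge $uv$. The fibers and the
matchings together form the \emph{cover graph}. An \emph{$(L,M)$-coloring} is an
independent set of the cover graph with exactly one vertex in each fiber. The
least $\ell$ for which every $\ell$-correspondence assignment admits a coloring
is the \emph{correspondence chromatic number} $\chidp(G)$.

Random graphs of fixed density in $(0,1)$ are a natural test case. They have
$h(G)=\Theta(n/\sqrt{\log n})$ asymptotically almost surely (a.a.s.)~\cite{bce},
so the degeneracy bound is tight for them up to a constant factor.
Dvo\v{r}\'ak and Yepremyan~\cite{dy} showed that they nevertheless satisfy
$\chidp(G)=O(h(G))$. The purpose of this note is to give a simpler proof of their
theorem, which we state with the constant that our argument yields.

\begin{theorem}\label{thm-main}
Fix $0<p\le 1$. Then a.a.s.
\[
\chidp\bigl(G(n,1-p)\bigr)\le (4+o(1))\frac{n}{\sqrt{\log_{4/p}n}}
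=O\Bigl(\frac{n}{\sqrt{\log n}}\Bigr).
\]
\end{theorem}

We know of two earlier proofs. The original one uses Suen's inequality to count
independent sets in subgraphs of the random graph. It then colors by the method
of Bernshteyn~\cite{bernshteyn}, which combines a resampling process, tail
estimates for two kinds of bad events, and the lopsided Lov\'asz Local Lemma.
Recently, Chen, Liu and Yan~\cite{cly} proved the stronger and optimal bound
$O(n/\log n)$ conjectured in~\cite{dy}. They control evolving weights on the
colors by an entropy potential, and obtain estimates valid for all assignments by
approximating with a small family of matrices. We do not recover their bound, but
our proof of Theorem~\ref{thm-main} needs none of these tools. Apart from one use
of the Chernoff bound, it consists of elementary counting and greedy choices.

The same argument gives the other main result of~\cite{dy} in a few more lines.
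In a \emph{random} $\ell$-correspondence assignment, all lists have size $\ell$
and the matchings are independent uniformly random perfect matchings.

\begin{theorem}\label{thm-random}
The complete graph $K_n$ is a.a.s.\ colorable from a random
$\lceil 21n/\log n\rceil$-correspondence assignment.
\end{theorem}

Sharper results on random assignments were obtained by Bernshteyn, Dominik, Kaul
and Mudrock~\cite{bdkm}. Logarithms are natural unless a base is shown.

\section{Counting condition for colorability}

Throughout this section, $G$ is a graph with $n$ vertices and maximum degree
$\Delta$, and $H$ is the cover graph of an $\ell$-correspondence assignment
$(L,M)$ for $G$. Since $H$ is built from matchings,
\begin{equation}\label{eq-matching}
\text{no vertex of $H$ has two neighbors in the same fiber.}
\end{equation}
By a \emph{neighborhood subgraph} we mean the subgraph of $H$ induced by a
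(possibly empty) set of neighbors of a single vertex of $H$. For a positive
integer $k$, the \emph{$k$-deficit} of a graph $F$ is
\[
\sum_{S}\Bigl(1-\frac{|S|}{k}\Bigr),
\]
where $S$ runs over all independent sets of $F$, including the empty set. The
deficit can be large only if the independent sets of $F$ are numerous and have
average size less than $k$.

\begin{example}
An edgeless graph with $s$ vertices has $k$-deficit
$2^s\bigl(1-\frac{s}{2k}\bigr)\le 4^k$. When $G$ is triangle-free, this bound
applies to every neighborhood subgraph.
\end{example}

\begin{theorem}\label{thm-col}
Let $\beta\ge 1$, and suppose that every neighborhood subgraph has $k$-deficit at
most~$\beta$. If $\ell>\Delta/k+\beta\sqrt n$, then $G$ has an $(L,M)$-coloring.
\end{theorem}

Hypotheses of this kind go back to Shearer~\cite{shearer}, and were used for
coloring by Molloy~\cite{molloy}, Bernshteyn~\cite{bernshteyn}, and Bonamy,
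Kelly, Nelson and Postle~\cite{bknp}. Ours is a rearrangement of the local
occupancy condition of Davies, Kang, Pirot and Sereni~\cite{dkps} at
fugacity~$1$. From~\cite{molloy,bernshteyn} we also take the plan of varying a
partial coloring around a vertex one color at a time, and of finishing greedily.
For graphs with sparse neighborhoods, the Local Lemma has already been replaced
by a different counting method, due to Rosenfeld;
see~\cite{bbck,hurleypirot,martinsson}. What we add is the recurrence of
Lemma~\ref{lemma-count} and the averaging that follows it. The price is the term
$\beta\sqrt n$, which would be prohibitive for sparse graphs but is negligible in
our applications.

A \emph{partial coloring} is an independent set $\varphi$ of $H$ with at most one
vertex in each fiber. A vertex $v$ of $G$ is \emph{uncolored} if $\varphi$ misses
its fiber. In that case, a color $c\in L(v)$ is \emph{available} at $v$ if
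$(v,c)$ has no neighbor in $\varphi$, and we write $\ell_\varphi(v)$ for the
number of available colors. Let
\[
w(\varphi)=\sum_{v\text{ uncolored}}\frac{1}{\ell_\varphi(v)+1}.
\]

\begin{observation}\label{obs-greedy}
A partial coloring $\varphi$ with $w(\varphi)<1$ extends to an $(L,M)$-coloring.
\end{observation}
\begin{proof}
Order the uncolored vertices $v_1,v_2,\ldots$ so that $\ell_\varphi(v_i)$ is
non-decreasing. Then $i/(\ell_\varphi(v_i)+1)\le w(\varphi)<1$, and so
$\ell_\varphi(v_i)\ge i$. Color the vertices in this order. By
(\ref{eq-matching}), the colors given to $v_1,\ldots,v_{i-1}$ rule out at most
$i-1$ further colors at $v_i$, so one remains.
\end{proof}

To find such a partial coloring, we count the ways to free one more color at a
given vertex.

\begin{lemma}\label{lemma-count}
Suppose that every neighborhood subgraph has $k$-deficit at most $\beta$. Fix
$v\in V(G)$, and let $a_j$ be the number of partial colorings in which $v$ is
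uncolored and has exactly $j$ available colors. Then for every $j\ge 0$,
\begin{equation}\label{eq-rec}
(\ell-\Delta/k)\,a_j\le j\,a_j+(\beta-1)(j+1)\,a_{j+1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $A_j$ be the set of partial colorings counted by $a_j$. For $c\in L(v)$, let
$N_c$ be the neighborhood of $(v,c)$ in $H$. By (\ref{eq-matching}), the sets
$N_c$ are pairwise disjoint, and each of them meets every fiber at most once. We
estimate in two ways the sum
\[
T=\sum_{(\varphi,c)}\Bigl(1-\frac{|\varphi\cap N_c|}{k}\Bigr),
\]
taken over all $\varphi\in A_j$ and $c\in L(v)$ such that
$\varphi\cap N_c\neq\emptyset$.

Each $\varphi\in A_j$ occurs with at least $\ell-j$ colors $c$, and
$\sum_c|\varphi\cap N_c|\le\deg v\le\Delta$. Hence
\[
T\ge(\ell-j-\Delta/k)\,a_j.
\]

Now group the terms according to the pair $(\psi,c)$, where
$\psi=\varphi\setminus N_c$. Deleting the vertices of $N_c$ makes $c$ available
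and affects no other color at $v$. Thus $\psi\in A_{j+1}$ and $c$ is available at
$v$ in $\psi$; there are $(j+1)a_{j+1}$ pairs with these two properties. Fix any
of them, and let $F$ be the neighborhood subgraph induced by those $x\in N_c$ for
which $\psi\cup\{x\}$ is a partial coloring. As the vertices of $N_c$ lie in
distinct fibers, the partial colorings $\varphi$ in this group are exactly the
sets $\psi\cup S$, where $S$ is a non-empty independent set of $F$. Their terms
add up to the $k$-deficit of $F$ minus the term $1$ of the empty set. Hence
\[
T\le(\beta-1)(j+1)\,a_{j+1},
\]
and (\ref{eq-rec}) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-col}]
Let $Z$ be the number of all partial colorings, and let
$q=(\ell-\Delta/k)/\beta>\sqrt n$. Fix $v\in V(G)$ and define $a_j$ as in
Lemma~\ref{lemma-count}. Summing (\ref{eq-rec}) over $j\ge0$, first after
dividing it by $j+1$ and then as it stands, gives
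\[
q\sum_j\frac{a_j}{j+1}\le\sum_j a_j
\qquad\text{and}\qquad
q\sum_j a_j\le\sum_j j\,a_j.
\]
The last sum counts the partial colorings in which $v$ is colored, so it is at
most $Z$. Therefore
\[
\sum_j\frac{a_j}{j+1}\le\frac{Z}{q^2}<\frac{Z}{n}.
\]
The left-hand side is the contribution of $v$ to the sum of $w(\varphi)$ over all
partial colorings $\varphi$. Adding the contributions of the $n$ vertices, we get
$\sum_\varphi w(\varphi)<Z$. Hence some $\varphi$ has $w(\varphi)<1$, and
Observation~\ref{obs-greedy} applies.
\end{proof}

To bound the deficit, it is enough to find a single large independent set in each
set of $r$ vertices. The standard averaging argument of Erd\H{o}s~\cite{erdos}
then supplies many more.

\begin{observation}\label{obs-deficit}
Let $k\ge1$ and $r\ge 2k$ be integers. If every set of $r$ vertices of a graph
$F$ contains an independent set of size $2k$, then the $k$-deficit of $F$ is at
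most $(er/k)^{2k}$.
\end{observation}
\begin{proof}
Let $s=|V(F)|$ and $x=\max(s,er^2/k)\ge k$. The positive terms of the deficit
come from sets of size less than $k$, so their total is at most
\[
\sum_{i<k}\frac{x^i}{i!}\le\Bigl(\frac xk\Bigr)^k\sum_{i<k}\frac{k^i}{i!}
\le\Bigl(\frac{ex}{k}\Bigr)^k.
\]
If $s\le er^2/k$, this is the required bound. Otherwise $x=s>er^2/k>r$. Each
$r$-set contains an independent $2k$-set, and a given $2k$-set lies in a fraction
$\binom{r}{2k}/\binom{s}{2k}$ of the $r$-sets. So the number of independent
$2k$-sets is at least
\[
\binom{s}{2k}\Big/\binom{r}{2k}\ge\Bigl(\frac sr\Bigr)^{2k}
\ge\Bigl(\frac{es}{k}\Bigr)^k.
\]
Each of them contributes $-1$, and thus the deficit is at most $0$.
\end{proof}

\section{Independent sets in random graphs and random covers}

We use the Chernoff bound in the following form~\cite[Theorem~2.1]{jlr}: a
binomial random variable with mean $\mu$ is at most $\mu/2$ with probability at
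most $e^{-\mu/8}$. The next lemma is the usual greedy construction of an
independent set.

\begin{lemma}\label{lemma-gnp}
Fix $0<p\le1$ and let $m=1+\lceil 32p^{-1}\log n\rceil$. A.a.s., for all positive
integers $t$, every set of at least $m(4/p)^t$ vertices of $G(n,1-p)$ contains an
independent set of size $t$.
\end{lemma}
\begin{proof}
A fixed set of $s\ge m$ vertices spans at most $\frac p2\binom s2$ non-edges with
probability at most $e^{-ps(s-1)/16}\le n^{-2s}$. Since
$\sum_{s\ge m}n^sn^{-2s}=o(1)$, a.a.s.\ this happens for no such set. Then every
set of $s\ge m$ vertices has a member that is non-adjacent to at least
$p(s-1)/2\ge ps/4$ of the others. Starting from a set of size at least
$m(4/p)^t$, select such a vertex, pass to its non-neighbors in the set, and
repeat. The current set has size at least $m$ in each of the first $t$ steps, and
the $t$ selected vertices are pairwise non-adjacent.
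\end{proof}

The second lemma is needed only for Theorem~\ref{thm-random}. It uses Tur\'an's
theorem: a graph with $r$ vertices and average degree at most $d$ has an
independent set of size at least $r/(d+1)$.

\begin{lemma}\label{lemma-cover}
Let $\ell=\lceil 21n/\log n\rceil$ and $k=\lfloor\frac1{20}\log n\rfloor$. In the
cover graph of a random $\ell$-correspondence assignment for $K_n$, a.a.s.\ every
set of $14k$ vertices from distinct fibers contains an independent set of
size~$2k$.
\end{lemma}
\begin{proof}
Let $r=14k$. There are at most $(n\ell)^r$ such sets. Within any one of them,
different pairs are governed by different matchings, so they are edges
independently with probability $1/\ell$. The probability that one of the sets
spans at least $3r$ edges is therefore at most
\[
(n\ell)^r\,(r^2/\ell)^{3r}=(nr^6/\ell^2)^r=o(1).
\]
If none does, each of the sets induces a graph of average degree less than $6$,
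and Tur\'an's theorem gives an independent set of size $r/7=2k$.
\end{proof}

\section{Proofs of the coloring bounds}

It remains to choose the parameters. In both proofs, $n$ is sufficiently large.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that $G=G(n,1-p)$ satisfies the conclusion of Lemma~\ref{lemma-gnp}, as
it a.a.s.\ does. With $m=O(\log n)$ as in that lemma, let
\[
k=\Bigl\lfloor\tfrac14\sqrt{\log_{4/p}n}\Bigr\rfloor
\qquad\text{and}\qquad
r=\bigl\lceil m(4/p)^{2k}\bigr\rceil.
\]
Consider any $\ell$-correspondence assignment for $G$. By (\ref{eq-matching}),
any $r$ vertices of a neighborhood subgraph lie in the fibers of $r$ distinct
vertices of $G$. Some $2k$ of the latter are independent in $G$, and the
corresponding vertices are independent in the cover graph. By
Observation~\ref{obs-deficit}, every neighborhood subgraph has $k$-deficit at
most
\[
\beta=(er/k)^{2k}\le(2em)^{2k}(4/p)^{4k^2}\le n^{1/4+o(1)},
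\]
where we used $k\log m=o(\log n)$. By Theorem~\ref{thm-col}, a coloring exists
whenever $\ell>n/k+\beta\sqrt n$. Hence
$\chidp(G)\le n/k+n^{3/4+o(1)}=(4+o(1))\,n/\sqrt{\log_{4/p}n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-random}]
Take $\ell$ and $k$ as in Lemma~\ref{lemma-cover}. By that lemma,
(\ref{eq-matching}), and Observation~\ref{obs-deficit} with $r=14k$, a.a.s.\
every neighborhood subgraph has $k$-deficit at most
$(14e)^{2k}\le e^{8k}\le n^{2/5}$. Since
$n/k+n^{9/10}=(20+o(1))\,n/\log n<\ell$, Theorem~\ref{thm-col} gives a coloring.
\end{proof}

\end{document}
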